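# Diffeomorphism Finiteness below Dimension Seven without Collapsing Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuschmann, and independently Fang and Rong, proved that in dimensions below seven a two-sided curvature bound and a diameter bound allow only finitely many simply connected closed smooth manifolds. We give a proof that does not use the structure theory of collapsed manifolds. On the frame bundle, a shortest closed orbit of a constant vector field, if it is short enough, extends to a free circle action. We divide by this action and repeat. The only analytic tools needed for this are Gronwall's inequality and the implicit function theorem.

## Introduction

The purpose of this note is to give a simpler proof of the following theorem of Tuschmann ([T]) and Fang and Rong ([FR1]):

**Theorem 1.** *Let $m<7$ and $C,D>0$. Up to diffeomorphism, only finitely many simply connected closed smooth $m$-manifolds carry a Riemannian metric with sectional curvature $|K|\le C$ and diameter $\le D$.*

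The volume may be arbitrarily small. The Aloff–Wallach spaces ([AW]) show that the statement fails for $m=7$.

The earlier proofs combine Cheeger's finiteness theorem and the classification of simply connected 5- and 6-manifolds with two geometric facts:

- If the volume is small, the manifold carries a torus action without fixed points ([CG], [CFG], [R1]).
- The second homotopy group ranges over a finite list. In [T] this is deduced from the classification theorem of Petrunin and Tuschmann ([PT]). In [FR2] it is deduced from a fibration of the frame bundle by nilmanifolds.

These arguments rest on the collapsing theory of Cheeger, Fukaya and Gromov. They thereby depend on the smoothing of metrics, the equivariant fibration theorem, and Gromov's theorem on almost flat manifolds.

We use none of these results. What Theorem 1 needs from them is the following statement, which we prove directly in every dimension:

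**Theorem 2.** *Let $m\ge3$ and $C,D>0$. There are a number $v_0>0$ and a finite list of abelian groups such that every simply connected closed Riemannian $m$-manifold $M$ with $|K|\le C$ and diameter $\le D$ has these properties:*

*(a) $\operatorname{vol}M\ge v_0$, or $M$ admits a smooth circle action without fixed points.*

*(b) $H_2(M;\mathbb Z)$ is isomorphic to a group on the list.*

Both parts come from one construction. Performed once it gives (a), and iterated it gives (b). It needs no bounds on derivatives of the curvature, no limit manifold, and no gluing of local actions.

Both theorems are known, and several ideas below are borrowed. The deduction of Theorem 1 from Theorem 2 follows [T] and [FR1], including the vanishing of characteristic numbers in dimension six. For the Pontryagin form we use Bott's argument ([Bo]), and in place of Žubr's classification we quote a theorem of Freedman and Kreck. The product of short loops is Gromov's ([Gr]), and the final nerve argument is standard (compare [Pe]).

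The closest precedents for the method are proofs of the almost flat manifold theorem. As far as I know, the study of short closed orbits of a coframe with bounded exterior derivative goes back to Ghanaat ([Gh]; see also [GMR]). Rong ([R2]) argues by induction on dimension, dividing out the most collapsed directions. The point of this note is that for simply connected manifolds such an induction works with any diameter bound, and needs neither commutator estimates nor nilpotent groups.

## Proofs

**Proof of Theorem 1.** The case $m\le2$ is trivial, so let $3\le m\le6$. By Cheeger's finiteness theorem ([C], [Pt]), closed $m$-manifolds with $|K|\le C$, diameter $\le D$ and volume $\ge v_0$ fall into finitely many diffeomorphism types.

By Theorem 2 it remains to consider simply connected closed manifolds $M$ with a given group $H=H_2(M;\mathbb Z)$ and with a circle action whose generating vector field $\xi$ has no zeros. Since $\operatorname{Hom}(H,\mathbb Z_2)$ is finite, we may also fix the second Stiefel–Whitney class $w\colon H\to\mathbb Z_2$.

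If $m=3$, then $M$ is a simply connected closed Seifert manifold, hence $S^3$ ([S]). The case $m=4$ does not occur, since $\xi$ forces $\chi(M)=0$ whereas $\chi(M)=2+b_2(M)$. If $m=5$, Barden's theorem ([B]) says that the pair $(H,w)$ determines $M$ up to diffeomorphism.

For $m=6$ we use the following case of [K, Theorem D], attributed there to Freedman: *two simply connected closed 6-manifolds with the same Euler characteristic and the same normal 2-type $\mathcal B$ are diffeomorphic if they have normal 2-smoothings representing the same class in the bordism group $\Omega_6(\mathcal B)$.* A normal 2-smoothing is a 3-connected lift $M\to\mathcal B$ of the stable normal Gauss map. In our situation $\chi(M)=0$, and $\mathcal B$ is the homotopy fibre of
$$w_2+w\colon BSO\times K(H,2)\longrightarrow K(\mathbb Z_2,2),$$
so it depends only on $(H,w)$.

By the theorems of Thom and Serre, $\Omega_6(\mathcal B)$ is finitely generated and
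$$\Omega_6(\mathcal B)\otimes\mathbb Q\cong H_6(BSO\times K(H,2);\mathbb Q).$$
It therefore suffices to show that $xyz=0$ and $x\,p_1(M)=0$ for all $x,y,z\in H^2(M;\mathbb R)$. The class of $M$ then lies in the finite torsion subgroup of $\Omega_6(\mathcal B)$.

Call a form *horizontal* if $\iota_\xi$ annihilates it. Products of horizontal forms are horizontal, and a horizontal 6-form is zero. So we only need horizontal representatives of $p_1(M)$ and of the classes in $H^2(M;\mathbb R)$. Choose an invariant metric, with Levi-Civita connection $\nabla$, and put $\alpha=\langle\xi,\cdot\rangle/|\xi|^2$.

A class in $H^2(M;\mathbb R)$ has an invariant representative $\omega$. The closed 1-form $\iota_\xi\omega$ equals $df$ for some function $f$, which is invariant because $df(\xi)=0$. By Cartan's formula, $\omega+d(f\alpha)$ is horizontal.

The connection $\nabla'=\nabla+\alpha\otimes(\mathcal L_\xi-\nabla_\xi)$ is invariant and has $\nabla'_\xi=\mathcal L_\xi$. Its curvature therefore satisfies $R'(\xi,X)=[\mathcal L_\xi,\nabla'_X]-\nabla'_{[\xi,X]}=0$, so its Pontryagin form is horizontal. $\square$

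To prove Theorem 2 we work in a class of spaces that is preserved when a circle is divided out and replaced by a line.

A *framed cylinder* is an $n$-manifold $Q=N\times\mathbb R^k$, with $k\ge0$ and $N$ closed and simply connected, together with an $\mathbb R^n$-valued 1-form $\theta$. We require that $\theta$ be invariant under translations of $\mathbb R^k$, be an isomorphism on each tangent space, and satisfy
$$|d\theta(X,Y)|\le|\theta X|\,|\theta Y|.$$
We identify all tangent spaces with Euclidean $\mathbb R^n$ by means of $\theta$. This makes $Q$ a complete Riemannian manifold. Its *width* is the diameter of $N$ in the quotient metric. All paths will be piecewise smooth.

For $v\in\mathbb R^n$ let $t\mapsto E_x(tv)$ be the orbit through $x$ of the constant vector field $v$. Call $v$ a *period at $x$* if $|v|<1/4$ and $E_x(v)=x$. In that case $-v$ is a period too. The periods at $x$ depend only on the image of $x$ in $N$, so we also speak of periods at points of $N$.

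All estimates come from one formula. For a variation $E_{x(s)}(tv(s))$, the variation field $J$ satisfies $\partial_tJ=v'+d\theta(v,J)$ and $J(0)=x'$. For $|v|\le1/4$, Gronwall's inequality shows that the differential of $(x,v)\mapsto E_x(v)$ is
$$(x',v')\mapsto Ax'+Bv',\qquad \|A-I\|,\ \|B-I\|\le e^{|v|}-1\le2|v|.\tag{1}$$
In particular $\|B\|\le3/2$, $\|B^{-1}\|\le2$ and $\|B^{-1}-I\|\le4|v|$.

**Lemma 1.** *Let $Q$ be a framed cylinder.*

*(a) A path $\gamma$ from $x$ of length $\ell<1/8$ lifts through $E_x$ to a path from $0$. The endpoint $[\gamma]$ of the lift satisfies $|[\gamma]|\le2\ell$ and $\bigl|[\gamma]-\int_\gamma\theta\bigr|\le8\ell^2$.*

*(b) If $E_x(u)=E_x(w)=y$ with $u\ne w$ and $|u|,|w|\le1/40$, then there is a nonzero period at $y$ of length less than $2|u-w|$.*

*(c) A period at a point of $N$ extends near that point to a unique continuous field $V$ of periods. This field is smooth, and $\|dV\|\le4|V|$.*

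**Proof.** (a) The lift solves $\dot v=B^{-1}\dot\gamma$. Hence $|v|\le2\ell$ and $\|B^{-1}-I\|\le8\ell$ along it.

(b) Let $\gamma$ be the image under $E_x$ of the straight segment from $u$ to $w$, and put $r=|u-w|\le1/20$. Then $\gamma$ is a loop at $y$ of length at most $3r/2$, so $[\gamma]$ is a period at $y$. By (1), $\int_\gamma\theta$ is within $r/20$ of $w-u$. By (a), $[\gamma]$ is within $r/20+18r^2<r$ of $w-u$.

(c) Apply the implicit function theorem to $E_x(V(x))=x$. Differentiating gives $dV=B^{-1}(I-A)$. $\square$

By (c), a period $v$ can be continued uniquely along any path $\gamma$ in $N$ whose length $\ell$ satisfies $e^{4\ell}|v|<1/4$. The resulting period $\tau_\gamma v$ satisfies
$$e^{-4\ell}|v|\le|\tau_\gamma v|\le e^{4\ell}|v|.$$
By the usual monodromy argument, $\tau_\gamma v$ is unchanged when $\gamma$ is deformed through such paths with its endpoints fixed.

If $u,w$ are periods at $x$ with $|u|+|w|<1/8$, let $u*w$ be the period $[\gamma]$ of the loop $\gamma$ that runs through their two closed orbits in turn. By (a),
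$$|u*w-u-w|\le8(|u|+|w|)^2.\tag{2}$$
The product depends continuously on $(x,u,w)$. By uniqueness, continuation preserves products as long as they stay defined. It also preserves negatives.

**Lemma 2.** *For all $n$ and $D>0$ there is $\varepsilon=\varepsilon(n,D)\in(0,1/16)$ with the following property. Suppose that a framed cylinder $Q$ of dimension $n$ and width $\le D$ has a nonzero period of length $\le\varepsilon$. Then $Q$ carries a smooth translation-invariant field $V$ of periods with $|V|\le1/16$. The flow of $V$ is a free action of $S^1=\mathbb R/\mathbb Z$, and $V\colon Q\to\mathbb R^n$ is constant on its orbits.*

**Proof.** Let $x\in N$ be a point with such a period, and let $v$ be a shortest nonzero period at $x$. The main step is to show that, if $\varepsilon$ is small enough,
$$\tau_\gamma v=v\quad\text{for every loop $\gamma$ at $x$ of length}\le3D.\tag{3}$$
Suppose instead that there are counterexamples $(Q_i,x_i,v_i)$ with $|v_i|\to0$.

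*The short periods approximate a lattice.* Let $\Gamma_i\subset\mathbb R^n$ be the set of periods at $x_i$, rescaled by $1/|v_i|$. We keep the notation $*$ and $\tau$ after rescaling. By Lemma 1(b), $\Gamma_i$ is $\frac12$-separated in the ball of radius $1/(40|v_i|)$. After passing to a subsequence, the $\Gamma_i$ converge on bounded sets to a $\frac12$-separated set $\Lambda$, and $v_i/|v_i|\to\lambda_0\in\Lambda$. By (2), $\Lambda$ is a subgroup of $\mathbb R^n$. Being discrete, it has a finite $\mathbb Z$-basis $b_1,\dots,b_r$.

For $\lambda\in\Lambda$ let $\lambda^i$ be the nearest point of $\Gamma_i$. Convergence and separation give the following, for any fixed $R$ and all large $i$. Each element of $\Gamma_i$ of norm $\le R$ equals $\lambda^i$, where $\lambda$ is its nearest point in $\Lambda$. On elements of $\Lambda$ of norm $\le R$, the map $\lambda\mapsto\lambda^i$ is injective and, by (2), satisfies
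$$(\lambda+\mu)^i=\lambda^i*\mu^i,\qquad(-\lambda)^i=-\lambda^i.\tag{4}$$

*Continuation acts linearly on the lattice.* Let $\gamma$ be a loop at $x_i$ of length $\le7D$. Then $\tau_\gamma$ increases lengths by a factor of at most $e^{28D}$. For large $i$ we can therefore define an endomorphism $T_\gamma$ of $\Lambda$ by letting $T_\gamma b_j$ be the point of $\Lambda$ nearest to $\tau_\gamma b_j^i$. All these endomorphisms lie in one finite set $\mathcal T$, independent of $i$ and $\gamma$.

For each fixed $\lambda\in\Lambda$ and all large $i$,
$$\tau_\gamma\lambda^i=(T_\gamma\lambda)^i\quad\text{for all such }\gamma.\tag{5}$$
Indeed, this holds for the $b_j$. It passes to sums and negatives by (4), because $\mathcal T$ is finite and $\tau_\gamma$ preserves products and negatives.

Fix $i$ so large that (5) holds for $\lambda_0$ and for the finitely many vectors $Tb_j$ with $T\in\mathcal T$. Then $T_{\gamma\gamma'}=T_{\gamma'}T_\gamma$ whenever the concatenation $\gamma\gamma'$ has length $\le7D$. Moreover, $T_\gamma$ is invariant under based homotopies through loops of length $\le7D$, and the constant loop gives the identity.

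*This action is trivial.* For each $y\in N_i$ choose a shortest path $\sigma_y$ from $x_i$ to $y$. Label each path $\beta$ from $y$ to $z$ of length $\le3D$ by the endomorphism $T_{\sigma_y\beta\sigma_z^{-1}}$. If $\beta$ is cut in two at a point $p$, its label is the composite of the labels of the pieces, because inserting $\sigma_p^{-1}\sigma_p$ keeps the total length $\le7D$. Sufficiently short closed paths have the identity as their label.

Now let $\gamma$ be a loop at $x_i$ of length $\le3D$. Since $N_i$ is simply connected, $\gamma$ bounds a piecewise smooth disc. Triangulate the disc finely. The two orientations of an edge then have inverse labels, and the labels around each triangle compose to the identity. Hence so do the labels around the boundary, which means that $T_\gamma=\mathrm{id}$. Since $\lambda_0^i=v_i/|v_i|$, (5) gives $\tau_\gamma v_i=v_i$. This contradiction proves (3).

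*The circle action.* Decrease $\varepsilon$ so that $e^{12D}\varepsilon\le1/16$. Define $V(y)$ by continuing $v$ along any path from $x$ to $y$ of length $\le3D/2$. By (3) the choice of path does not matter. So $V$ is a smooth field of periods with $0<|V|\le e^{4D}\varepsilon$. Regard it as a translation-invariant vector field on $Q$.

The vector $w=V(y)$ is a period at every point of the closed orbit $t\mapsto E_y(tw)$. By uniqueness of continuation, $V=w$ along this orbit. Thus the flow of $V$ is
$$\psi_t(y)=E_y(tV(y)),$$
and $\psi_1=\mathrm{id}$.

If some $y$ had nontrivial isotropy, then $V(y)/q$ would be a period at $y$ for some integer $q\ge2$. Continue this period to $x$ along a shortest path in $N$. Multiplying it by $q$ gives a continuation of $V(y)$, which must be $V$. So $v/q$ is a period at $x$, contrary to the choice of $v$. $\square$

**Lemma 3.** *There is an absolute constant $\kappa\ge1$ such that, in the situation of Lemma 2, $Q'=(Q/S^1)\times\mathbb R$ is a framed cylinder $N'\times\mathbb R^{k+1}$ whose width is at most $\kappa$ times that of $Q$. The projection $Q\to(Q/S^1)\times\{0\}\subset Q'$ is $\kappa$-Lipschitz and injective on $\pi_2$.*

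**Proof.** The circle action commutes with translations, so it descends to $N$. It is free there too: the stabilizer of a point of $N$ is a compact group acting freely by translations on a copy of $\mathbb R^k$, and is therefore trivial. Thus $N'=N/S^1$ is a closed simply connected manifold. The principal $\mathbb R^k$-bundle $Q/S^1\to N'$ is trivial, so $Q'\cong N'\times\mathbb R^{k+1}$. Injectivity on $\pi_2$ follows from $\pi_2(S^1)=0$.

By (1) and Lemma 1(c), $\|d\psi_t-I\|\le8|V|\le\frac12$ for $0\le t\le1$. So the invariant form $\bar\theta=\int_0^1\psi_t^*\theta\,dt$ satisfies
$$\|\bar\theta-\theta\|\le\tfrac12,\qquad\|d\bar\theta\|\le\tfrac94,\qquad\bar\theta(V)=V.$$
Put $u=V/|V|$, and let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto $u^\perp$. Both are constant on the circle orbits, and $\|du\|\le4$, $\|d\Pi\|\le8$. The form $\Pi\bar\theta$ descends to $Q/S^1$, where it maps each tangent space isomorphically onto $u^\perp$. If $s$ is the coordinate on the new line, then
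$$\theta'=\Pi\bar\theta+u\,ds$$
is an $\mathbb R^{k+1}$-invariant coframe on $Q'$.

A $\theta'$-unit vector lifts to a vector $(X,a\partial_s)$ on $Q\times\mathbb R$ with $\bar\theta X\perp u$, and then $|X|\le2$ and $|a|\le1$. Consequently
$$d\theta'=d\Pi\wedge\bar\theta+\Pi\,d\bar\theta+du\wedge ds$$
is bounded on pairs of $\theta'$-unit vectors by an absolute constant $c\ge1$. The coframe $c\theta'$ makes $Q'$ a framed cylinder. The projection $Q\to Q'$ is Lipschitz with constant $\kappa=3c/2$, and hence so is the induced surjection $N\to N'$. $\square$

**Proof of Theorem 2.** Here "bounded" means bounded in terms of $m$, $C$ and $D$. Let $P$ be the universal cover of the oriented orthonormal frame bundle of $M$. It is a principal $G$-bundle over $M$, where $G$ is $SO(m)$ or $\operatorname{Spin}(m)$.

The solder form $\eta$ and the Levi-Civita connection form $\omega$ give a coframe on $P$ with values in $\mathbb R^m\oplus\mathfrak{so}(m)=\mathbb R^n$. The structure equations
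$$d\eta=-\omega\wedge\eta,\qquad d\omega=-\omega\wedge\omega+\Omega$$
and the bound on the curvature form $\Omega$ show that its exterior derivative is bounded. So for a suitable $a=a(m,C)\ge1$, the coframe $\theta=a(\eta,\omega)$ makes $P$ a framed cylinder with $k=0$. Up to the factor $a$, the map $P\to M$ is a Riemannian submersion with fibres isometric to $G$. In particular the width of $P$ is at most some $D_0=D_0(m,C,D)$.

Put $L=\kappa^n$, $\varepsilon=\varepsilon(n,LD_0)$ and $Q_0=P$. As long as $Q_j$ has a nonzero period of length $\le\varepsilon$, use Lemmas 2 and 3 to form $Q_{j+1}=Q_j'$. Each step lowers the dimension of the compact factor, so there are at most $n$ steps and all widths stay $\le LD_0$. We end with a framed cylinder $Q$ that has no nonzero period of length $\le\varepsilon$, and with an $L$-Lipschitz map
$$f\colon P\to Q.$$
This map is injective on $\pi_2$, and hence on $H_2$ by the Hurewicz theorem. By Lemma 1(b), for every $x\in Q$ the map $E_x$ is injective on the ball of radius $\varepsilon/4$.

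(a) Suppose that no step was taken, so that $Q=P$. This injectivity and (1) give a positive lower bound for $\operatorname{vol}P=a^n\operatorname{vol}G\cdot\operatorname{vol}M$, and so for $\operatorname{vol}M$.

Otherwise $P$ carries the field $V$ of Lemma 2. Right multiplication by $g\in G$ pulls $\theta$ back to $g^{-1}\theta$, where $G$ acts orthogonally on $\mathbb R^m\oplus\mathfrak{so}(m)$. So $g\mapsto gV(xg)$ is a continuous map from the connected group $G$ to the discrete set of periods at $x$, and is therefore constant. This says that the vector field $V$ is $G$-invariant, so the circle action descends to $M$.

Over a fixed point in $M$, the field $V$ would be vertical. It would then give an element $Z\in\mathfrak{so}(m)$ with $\exp Z=1$ and $0<|Z|\le1/16$, which is impossible.

(b) We show that on the 3-skeleton of $P$ the map $f$ factors, up to homotopy, through a complex of bounded size.

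If $x,y\in Q$ and $d(x,y)<\varepsilon/8$, then $y=E_x(v)$ for a unique $v$ with $|v|<\varepsilon/4$. Existence follows from Lemma 1(a), which also gives $|v|\le2d(x,y)$. Call the path $E_x(tv)$, $0\le t\le1$, the *segment* from $x$ to $y$. By the implicit function theorem it depends continuously on its endpoints.

Let $\delta=\varepsilon/(400L)$. The Bishop–Gromov inequality on $M$ and the compactness of $G$ give a $\delta$-dense set $S\subset P$ of bounded cardinality. Let $\Sigma$ be the simplicial complex whose simplices are the subsets of $S$ with at most four points and diameter $\le3\delta$.

Order $S$ and extend $f|_S$ to a map $h\colon\Sigma\to Q$, skeleton by skeleton, by coning each simplex from its first vertex $s$ along segments. The image of a $j$-simplex lies within $r_jL\delta$ of $f(s)$, where $r_0=0$ and $r_j=2(r_{j-1}+3)$. Since $r_3=42$, all the required segments exist.

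Triangulate $P$ with mesh $\le\delta$, and send each vertex to a point of $S$ within distance $\delta$. This defines a simplicial map $\varphi\colon P^{(3)}\to\Sigma$ on the 3-skeleton. There $h\varphi$ and $f$ are within $44L\delta<\varepsilon/8$ of each other, so they are homotopic along segments. Hence $\varphi$ embeds $H_2(P)=H_2(P^{(3)})$ in $H_2(\Sigma)$.

There are only finitely many possibilities for $\Sigma$, so the rank of $H_2(P)$ and the order of its torsion subgroup are bounded. Finally, the exact sequence
$$0=\pi_2(G)\to\pi_2(P)\to\pi_2(M)\to\pi_1(G)$$
shows that $H_2(P)$ is a subgroup of index at most two in $H_2(M)$. So the rank of $H_2(M)$ and the order of its torsion subgroup are bounded as well. $\square$

## References

[AW] S. Aloff and N. Wallach, *An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures*, Bull. Amer. Math. Soc. 81 (1975), 93–97.

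[B] D. Barden, *Simply connected five-manifolds*, Ann. of Math. 82 (1965), 365–385.

[Bo] R. Bott, *Vector fields and characteristic numbers*, Michigan Math. J. 14 (1967), 231–244.

[C] J. Cheeger, *Finiteness theorems for Riemannian manifolds*, Amer. J. Math. 92 (1970), 61–74.

[CFG] J. Cheeger, K. Fukaya and M. Gromov, *Nilpotent structures and invariant metrics on collapsed manifolds*, J. Amer. Math. Soc. 5 (1992), 327–372.

[CG] J. Cheeger and M. Gromov, *Collapsing Riemannian manifolds while keeping their curvature bounded II*, J. Differential Geom. 32 (1990), 269–298.

[FR1] F. Fang and X. Rong, *Fixed point free circle actions and finiteness theorems*, Commun. Contemp. Math. 2 (2000), 75–86.

[FR2] F. Fang and X. Rong, *Curvature, diameter, homotopy groups, and cohomology rings*, Duke Math. J. 107 (2001), 135–158.

[Gh] P. Ghanaat, *Almost Lie groups of type $\mathbb R^n$*, J. Reine Angew. Math. 401 (1989), 60–81.

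[GMR] P. Ghanaat, M. Min-Oo and E. Ruh, *Local structure of Riemannian manifolds*, Indiana Univ. Math. J. 39 (1990), 1305–1312.

[Gr] M. Gromov, *Almost flat manifolds*, J. Differential Geom. 13 (1978), 231–241.

[K] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999), 707–754.

[Pe] P. Petersen, *A finiteness theorem for metric spaces*, J. Differential Geom. 31 (1990), 387–395.

[Pt] S. Peters, *Cheeger's finiteness theorem for diffeomorphism classes of Riemannian manifolds*, J. Reine Angew. Math. 349 (1984), 77–82.

[PT] A. Petrunin and W. Tuschmann, *Diffeomorphism finiteness, positive pinching, and second homotopy*, Geom. Funct. Anal. 9 (1999), 736–774.

[R1] X. Rong, *The almost cyclicity of the fundamental groups of positively curved manifolds*, Invent. Math. 126 (1996), 47–64.

[R2] X. Rong, *A new proof of the Gromov's theorem on almost flat manifolds*, arXiv:1906.03377.

[S] H. Seifert, *Topologie dreidimensionaler gefaserter Räume*, Acta Math. 60 (1933), 147–238.

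[T] W. Tuschmann, *Geometric diffeomorphism finiteness in low dimensions and homotopy group finiteness*, Math. Ann. 322 (2002), 413–420.
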